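\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PF}{\mathcal P}
\newcommand{\RF}{\mathcal R}
\newcommand{\TF}{\mathcal T}
\newcommand{\claim}[1]{\begin{equation}\begin{minipage}{0.85\textwidth}\em #1\end{minipage}\end{equation}}

\begin{document}

\title[Countable connected-homogeneous digraphs]{A short proof of the classification of the countable connected-homogeneous digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Hamann's classification of the countable connected-homogeneous digraphs. It makes no distinction by finiteness of degrees or by number of ends, and the only classification it assumes is that of the countable homogeneous digraphs. Two entries of the list are corrected along the way.
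\end{abstract}

\maketitle

\section{Introduction}

In a \emph{homogeneous} digraph, all isomorphisms between finite induced subdigraphs are restrictions of automorphisms. If this is demanded only for connected subdigraphs, the digraph is \emph{connected-homogeneous}, or \emph{C-homogeneous}. The countable homogeneous digraphs were determined by Lachlan~\cite{L1,L2} and Cherlin~\cite{Ch}, and the countable C-homogeneous undirected graphs by Gray and Macpherson~\cite{GMa}.

The classification of the countable C-homogeneous digraphs is spread over four papers. Gray and M\"oller~\cite{GMo} and Hamann and Hundertmark~\cite{HH} used structure trees to treat digraphs with more than one end. Hamann settled the remaining locally finite digraphs in~\cite{H1}. In~\cite{H3} he combined these results with a long case analysis to obtain the full theorem.

We prove the whole theorem without assuming any result of those papers. Two things make this short. The first is a criterion for homogeneity (Lemma~\ref{crit}) that mostly involves only three vertices at a time. It replaces the inductions over arbitrary finite subdigraphs that \cite{H3} carries out separately for each kind of neighbourhood. The second is a different case distinction for digraphs with independent neighbourhoods. We ask whether two vertices with a common predecessor also have a common successor. If so, the digraph is homogeneous or arranged in levels, apart from one family of degree four. If not, its isometric cycles are so restricted that a tree structure can be read off directly. Ends play no role.

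Several ideas are borrowed. Working from homogeneous neighbourhoods, and connecting a finite subdigraph by adding vertices, follows \cite{GMa,H3}. Varying one vertex of a shortest cycle is a device of \cite{GMo,H1,H3}, and reachability digraphs come from Cameron, Praeger and Wormald~\cite{CPW}. From~\cite{H3} we take the partition of an out-neighbourhood by a predecessor and the $2$-partite digraph attached to an edge. Further debts are noted where they occur.

After the notation in Section~\ref{basics}, Section~\ref{main} states the theorem and verifies the examples, and Section~\ref{overview} outlines the converse. Sections~\ref{criterion} and~\ref{classif} contain the tools, and Sections~\ref{partI} and~\ref{partII} the two halves of the proof.

\section{Basics}\label{basics}

Digraphs have no loops and no pairs of opposite edges. Subdigraphs are induced and are identified with their vertex sets. Paths, cycles, distance and connectedness refer to the underlying graph. We write $x\to y$ for an edge and $x\perp y$ for distinct non-adjacent vertices. Thus the \emph{relation} of $x$ to $y\ne x$ is one of $\to$, $\leftarrow$, $\perp$. We write $X\Rightarrow Y$ if $x\to y$ for all $x\in X$ and $y\in Y$.

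The sets of successors, predecessors and neighbours of $x$ are $N^+(x)$, $N^-(x)$ and $N(x)$. In a vertex-transitive digraph $H$, the first two induce digraphs $H^+$ and $H^-$ of orders $d^+$ and $d^-$. A set is \emph{dominated} if it lies in some $N^+(s)$. The \emph{dual} of a digraph or statement arises by reversing all edges. All families in Theorem~\ref{thm} are closed under duality.

A \emph{$k$-arc} is a directed path of length $k$. A walk or cycle is \emph{alternating} if no two consecutive edges form a $2$-arc. A triangle is either directed or \emph{transitive}. A \emph{fork} is an induced path $a\leftarrow x\to b$ or $a\to x\leftarrow b$. We call $a,b$ \emph{siblings} in the first case and \emph{partners} in the second. A digraph is \emph{$2$-partite} if it has two independent sides, and \emph{bipartite} if moreover all edges go from the first side to the second.

Let $\N^\infty=\{1,2,\dots,\omega\}$ and $\Z_\omega=\Z$. We write $I_n$ for the edgeless digraph of order $n$, and $C_m$ for the directed cycle, or directed double ray if $m=\omega$. The digraph $H[H']$ arises from $H$ by substituting $H'$ for each vertex.

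A vertex \emph{distinguishes} $a$ and $a'$ if it has different relations to them. Vertices or tuples are \emph{conjugate over $F$} if an automorphism fixing $F$ pointwise maps one to the other. The following facts about a C-homogeneous digraph $D$ are immediate and will be used constantly.
\begin{enumerate}[(F1)]
\item If $F+a$ is finite and connected, $a,a'\notin F$, and no vertex of $F$ distinguishes $a$ and $a'$, then $a$ and $a'$ are conjugate over~$F$.
\item $D^+$ and $D^-$ are homogeneous. A finite connected subdigraph that embeds into $D^+$ is dominated. Isomorphisms between finite dominated subdigraphs extend to automorphisms.
\item All ordered pairs of siblings are conjugate. So are all ordered pairs of partners, and all pairs consisting of the first and last vertex of an induced $2$-arc.
\end{enumerate}

\section{The main result}\label{main}

\begin{thm}\label{thm}
The countable C-homogeneous digraphs are exactly the disjoint unions of countably many copies of one of the following, where $k,\ell,n,\lambda\in\N^\infty$:
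\begin{enumerate}[\rm(i)]
\item a countable homogeneous digraph;
\item $H[I_n]$, where $H=S(3)$ or $H=T^\wedge$ for a countable homogeneous tournament $T\ne S(2)$;
\item $X_\lambda(T)$ for a countable homogeneous tournament $T\neq I_1$;
\item a tree with constant in-degree and constant out-degree;
\item $DL(\Delta)$, where the bipartite digraph $\Delta$ is an even cycle, $CP_k$ with $k\ge3$, $K_{k,\ell}$ with $k,\ell\ge2$, or generic;
\item $M(k,m)$ with $k\ge3$ and $2\le m<\omega$;
\item $M'(2m)$ with $2\le m<\omega$;
\item $Y_k$ with $k\ge3$;
\item $C_m[I_k]$ with $3\le m\le\omega$;
\item $\RF_m$ with $3\le m\le\omega$, or one of the variants $\RF_3^0$ and $\RF_3^3$;
\item a covering quotient of $X_2(C_3)$;
\item the generic orientation of the countable generic bipartite graph.
\end{enumerate}
\end{thm}

\subsection{The digraphs}
For $k=2,3$, the vertices of $S(k)$ form a countable dense subset of the circle, no two differing by a multiple of $2\pi/k$. We put $x\to y$ if $y$ follows $x$ by an angle less than $2\pi/k$.

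To form $T^\wedge$, add to $T$ a vertex preceding all others, and take two copies $(v,\pm1)$ of each vertex. Let $(u,\varepsilon)\to(v,\delta)$ if either $u\to v$ and $\varepsilon=\delta$, or $v\to u$ and $\varepsilon\ne\delta$. Each vertex $c$ has a unique non-neighbour $c^\circ$, and $N^+(c^\circ)=N^-(c)\cong T$.

The digraph $X_\lambda(T)$ consists of copies of $T$ glued in a tree-like way, $\lambda$ at each vertex. Likewise $DL(\Delta)$ consists of copies of $\Delta$, each vertex being a source of one copy and a sink of one other. Here $K_{k,\ell}$ is complete bipartite, and $CP_k$ is $K_{k,k}$ minus a perfect matching. The \emph{generic} bipartite digraph, and the digraph in~(xii), are the Fra\"iss\'e limits of the finite bipartite, respectively $2$-partite, digraphs with named sides.

For $M(k,m)$, take the tree whose two sides consist of nodes of degree $k$ and of degree $m$. Order the edges at each node of the second side cyclically, and let $\sigma(u)$ be the edge after $u$. The vertices of $M(k,m)$ are the edges of the tree, and $w\to\sigma(u)$ whenever $w\ne u$ meet at a node of the first side.

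For $M'(2m)$, take a directed $2m$-regular tree with a cyclic order at each node in which incoming and outgoing edges alternate. The vertices of $M'(2m)$ are the \emph{corners}, the pairs of consecutive edges at a node. For each tree edge $e$, both corners containing $e$ at its tail precede both corners containing $e$ at its head.

An \emph{$m$-levelled} digraph is partitioned into \emph{levels} $V_i$ ($i\in\Z_m$) so that each edge goes from some $V_i$ to $V_{i+1}$. The digraph $Y_k$ has vertex set $I_k\times\Z_3$ and edges $(u,i)\to(v,i+1)$ for $u\ne v$. We let $\RF_m$ be the Fra\"iss\'e limit of all finite $m$-levelled digraphs. For $j\in\{0,3\}$, let $\RF_3^j$ be the limit of those finite $3$-levelled digraphs in which no three vertices from distinct levels span exactly $j$ edges. These amalgamate: add all admissible edges if $j=0$, and none if $j=3$.

A \emph{covering quotient} of $X_2(C_3)$ is a quotient by an automorphism-invariant equivalence relation such that the quotient map is an isomorphism on each $N(x)+x$, onto the corresponding set of the quotient. Equivalently:
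\claim{\label{xi}it is a connected edge-transitive digraph with $d^+=d^-=2$ in which each edge lies on exactly one triangle, and this triangle is directed.}
Indeed, given such a digraph, a choice of the image of one edge extends uniquely to a covering map $\pi$ from $X_2(C_3)$. For an automorphism $g$ of $X_2(C_3)$, choose an automorphism $h$ of the image such that $h\pi=\pi g$ on one edge. Then $h\pi=\pi g$ everywhere, so the fibres of $\pi$ form an invariant partition.

\begin{rem}
The list is that of \cite[Theorem~3.1]{H3}, with two necessary corrections.

In~(x), the description in~\cite{H3} asks only that consecutive levels induce generic bipartite digraphs. This does not determine the digraph. For $m=3$ it fits the three non-isomorphic C-homogeneous digraphs $\RF_3$, $\RF_3^0$ and $\RF_3^3$.

In~(xi), \cite{H3} admits every non-universal invariant equivalence relation, which is too much. The group $\Z_2*\Z_3$ of automorphisms of $X_2(C_3)$ maps onto the rotation group $\Lambda\rtimes\Z_6$ of the hexagonal tiling, a vertex stabilizer being generated by a half-turn $s$. The cosets of $\langle 2\Lambda,s\rangle$ yield a covering quotient $K$, an oriented cuboctahedron. If $\Lambda_0$ has index $2$ in $\Lambda$, the cosets of $\langle2\Lambda_0,s\rangle$ yield $K[I_2]$. This is not C-homogeneous, as some siblings have the same neighbours and others do not.
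\end{rem}

\subsection{The listed digraphs are C-homogeneous}\label{if}
A digraph is C-homogeneous if and only if its components are isomorphic and C-homogeneous, so disjoint unions need no further attention.

In~(ii), $H$ is homogeneous and has no fork. So two vertices of a connected subdigraph of $H[I_n]$ lie in the same copy of $I_n$ exactly if they are the ends of a fork in it. An isomorphism between such subdigraphs therefore descends to $H$, where it extends, and the extension lifts.

The digraphs in (viii)--(x) and (xii) are levelled, the last with two levels. Each has an automorphism shifting the levels by one, and in each of them all level-preserving isomorphisms between finite subdigraphs extend. This suffices, since an isomorphism between connected subdigraphs shifts all levels by the same amount.

The other digraphs are vertex-transitive, so it is enough to check (F1) for connected $F$. Let $a\ne a'$ be as there, with a neighbour $c\in F$.
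\begin{itemize}
\item In (iii) and (iv), consider the copies of $T$, or the edges, containing $ca$ and $ca'$. If one of them contains a second vertex of $F$, they coincide and we use the homogeneity of $T$. Otherwise we can map one to the other, and $a$ to $a'$, while fixing the branches at $c$ that meet~$F$.
\item In (v), $a,a',c$ lie in one copy of $\Delta$, and $F\cap\Delta$ is connected. Some automorphism of $\Delta$ fixes $F\cap\Delta$ and maps $a$ to $a'$. It extends by the identity on the branches attached at $F\cap\Delta$.
\item In (vi), say $c\to a=\sigma(u)$ and $c\to a'=\sigma(u')$; the other case is symmetric. Swap the two branches of the tree that start with $u$ and $u'$ at their common node. This fixes $F$ unless $F$ meets one of the branches, say the first. As $F$ is connected and avoids $a$, it then contains $u$. But $u$ distinguishes $a$ and~$a'$.
\item In (vii), $a$ and $a'$ are the two corners at one end of a tree edge $e$, and $F$ lies on the other side of $e$. Reflect the side of $a$ and~$a'$.
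\item In (xi), the neighbours of $c$ are determined by their relations to any edge at $c$. So $F=\{c\}$, and edge-transitivity applies.
\end{itemize}

\section{Overview of the proof of Theorem~\ref{thm}}\label{overview}

It remains to find every countable connected C-homogeneous digraph $D$ in the list. If $D$ contains a transitive triangle (Section~\ref{partI}), we sort the possibilities for $D^+$ and $D^-$ into four groups. Unless $D$ visibly belongs to (ii) or~(iii), Lemma~\ref{crit} will show that it is homogeneous.

Without transitive triangles (Section~\ref{partII}), Cherlin's theorem is not needed. By~(F3), either all siblings are partners or none are. The first alternative leads to (i), (viii)--(x) and~(xii), and the second to (iii)--(vii). Family~(xi) is recognized directly from~\eqref{xi}.

\section{A criterion for homogeneity}\label{criterion}

For distinct vertices $a,a'$, let $S(a,a')$ be the set of all other vertices that do not distinguish them. Call $a$ and $a'$ \emph{tied} if $S(a,a')+a$ is connected. To check this, we must join each vertex that is adjacent to neither of them to $a$, by a path in $S(a,a')+a$.

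\begin{lem}\label{crit}
In a C-homogeneous digraph, tied vertices $a,a'$ are conjugate over every finite subset of $S(a,a')$. If all pairs are tied, the digraph is homogeneous.
\end{lem}

\begin{proof}
Enlarge the given subset to a finite $F\subseteq S(a,a')$ with $F+a$ connected, and apply~(F1). For the second statement, let $\varphi$ be an isomorphism with finite domain $F+a$. By induction we may assume that $\varphi$ fixes $F$ pointwise. Then $\varphi(a)=a$ or $F\subseteq S(a,\varphi(a))$.
\end{proof}

The same proof works for a digraph partitioned into levels, if we consider only level-preserving maps throughout. Then only pairs within a level need to be tied.

\section{Some classification results of homogeneous structures}\label{classif}

\subsection{Bipartite and $2$-partite digraphs}
The next two lemmas are known: see \cite{GGK,H2} for the first and \cite{GMo,HH} for the second. We include short proofs. A \emph{homogeneous pair} $(X,Y)$ is a $2$-partite digraph with non-empty sides $X,Y$ in which all side-preserving isomorphisms between finite subdigraphs extend to side-preserving automorphisms.

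\begin{lem}\label{pair}
Suppose that more than one relation occurs between the sides of a homogeneous pair. Then either exactly two occur and one of them is a perfect matching, or the pair is \emph{generic}: every prescription of occurring relations to a finite subset of one side is realized by infinitely many vertices of the other.
\end{lem}

\begin{proof}
Any two tuples of distinct vertices from one side, of equal length, are conjugate. So the pair is generic if each vertex has each occurring relation to infinitely many vertices. Otherwise, say each $x\in X$ has relation $\rho$ to exactly the vertices of a $k$-set $Y_x\ne Y$, where $1\le k<\omega$. Every $k$-subset of $Y$ is some $Y_x$, and $|Y_x\cap Y_{x'}|$ is the same for all $x\ne x'$. Hence $x\mapsto Y_x$ is injective, and $k=1$ or $|Y|=k+1$. So $\rho$, or the only other relation, is a perfect matching. The stabilizer of $x$ fixes its mate and is transitive on $X-x$, so just one further relation occurs.
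\end{proof}

\begin{lem}\label{bip}
Let $\Delta$ be a countable connected bipartite digraph with all degrees at least~$2$. Suppose that side-preserving isomorphisms between finite connected subdigraphs extend to automorphisms. Then $\Delta$ is a tree, a cycle, complete bipartite, $CP_k$ with $k\ge3$, or generic.
\end{lem}

\begin{proof}
Assume that $\Delta$ is neither a tree nor a cycle, and let $Z$ be a shortest cycle.

Suppose $|Z|\ge6$. Let $v,w,q,r$ be consecutive on $Z$, where $v$ has a neighbour $w'\notin Z$. Then $w'$ has no other neighbour on $Z$, so it is conjugate to $w$ over $Z-\{w,q\}$. The image of $q$ completes a hexagon through $w',v,w,q,r$, so $|Z|=6$. Thus every path of length $4$ lies on a hexagon, and any two vertices on the same side have a unique common neighbour.

Take neighbours $L_1,L_2,L_3$ of a vertex $p$, and neighbours $a_1,a_2\ne p$ of $L_1,L_2$. Let $L$ be the common neighbour of $a_1,a_2$, and $a_3$ that of $L,L_3$. Then $L$, and hence $L_3$, has degree at least~$3$. A neighbour of $L_3$ other than $p,a_3$ is conjugate to $a_3$ over $\{p,L_1,L_2,L_3,a_1,a_2\}$. But this set determines $a_3$, a contradiction.

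So $|Z|=4$. Assume that $\Delta$ is not complete bipartite. For adjacent $x,y$ there are then both edges and non-edges between $N(x)-y$ and $N(y)-x$. Hence some $x'\in N(y)-x$ is adjacent to $a$ but not to $c$, where $a,c\in N(x)-y$. Swapping $a$ and $c$ over $\{x,y\}$ gives an induced path $ax'yx''c$, and $x$ is adjacent to $a,y,c$. So the first, third and fifth vertices of every induced path of length~$4$ have a common neighbour.

It follows that any two, and then any three, vertices on one side have a common neighbour. As all degrees are at least~$3$, any two vertices on one side are tied. By Lemma~\ref{crit} the sides form a homogeneous pair, and Lemma~\ref{pair} finishes the proof.
\end{proof}

\subsection{Homogeneous digraphs}
This is the one classification that we quote.

\begin{thm}[Lachlan~\cite{L1,L2}, Cherlin~\cite{Ch}]\label{cherlin}
The countable homogeneous tournaments are $I_1$, $C_3$, $\Q$, $S(2)$ and the generic tournament. The countable homogeneous digraphs with an edge are the following, where $T$ is one of these tournaments:
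\begin{enumerate}
\item[$(\alpha)$] $I_n[T]$ with $T\ne I_1$; $T^\wedge$ with $T\ne S(2)$; and $S(3)$;
\item[$(\beta)$] $T[I_n]$ with $T\neq I_1$ and $n\ge2$; the generic $n$-partite digraphs with $2\le n\le\omega$; and the semi-generic digraph;
\item[$(\gamma)$] the generic partial order $\PF$ and its variant $\PF(3)$;
\item[$(\delta)$] the generic $\mathcal H$-free digraphs, for sets $\mathcal H$ of finite tournaments of order at least~$3$; and the generic $I_n$-free digraphs with $3\le n<\omega$.
\end{enumerate}
\end{thm}

Here \emph{generic} refers to the Fra\"iss\'e limit of the class named, and $n$-partite means complete $n$-partite. The semi-generic digraph is the limit of the complete multipartite digraphs in which an even number of edges goes from any two vertices of one part to any two of another. In a partial order, $x\to y$ means $x<y$. The digraph $\PF(3)$ arises from $\PF$ as $S(3)$ does from $\Q$: one splits it into three dense sets and permutes the three relations cyclically between different sets. It contains every finite subdigraph of $S(3)$ and of~$\PF$.

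The grouping reflects the following properties of a listed digraph $H$. In $(\alpha)$, $H^+\cong H^-$ is a tournament; it is $T$ for $T^\wedge$ and $\Q$ for $S(3)$. In $(\beta)$, $H^+$ and $H^-$ are complete multipartite and have non-adjacent vertices. In $(\gamma)$, $H^+\cong H^-\cong\PF$. All digraphs in $(\beta)$, $(\gamma)$ and $(\delta)$ contain both forks.

\section{The case: $D$ contains a transitive triangle}\label{partI}

Let $D$ be a countable connected C-homogeneous digraph with a transitive triangle. Put $P=D^+$ and $Q=D^-$; both have edges. For an edge $x\to y$, the common successors induce $P^+$ and the common predecessors induce $Q^-$. The vertices $z$ with $x\to z\to y$ induce both $P^-$ and $Q^+$. So $P^-\cong Q^+$, and
\claim{\label{groups}unless $P$ or $Q$ is in $(\delta)$, they belong to the same group.}
We partition $N^+(y)$ into
\[
A=N^+(y)\cap N^+(x),\qquad B=N^+(y)\cap N^-(x),\qquad C=N^+(y)\setminus N(x).
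\]
Each of these sets is empty or an orbit of the stabilizer of $x$ and $y$, and $A\cong P^+$.

\subsection{Tournaments as $D^+$ and $D^-$}

\begin{lem}\label{forkfree}
If $D$ has no fork, then it is homogeneous.
\end{lem}

\begin{proof}
All induced paths are directed. If $x\to y\to z$ is induced, the absence of forks shows that every common successor of $x,y$ precedes $z$, and dually. We claim:
\claim{\label{short}if $x\to y\to z\to w$ is induced, there is a $2$-arc from $x$ to $w$.}
It suffices to find one such $3$-arc. Let $t$ be a common successor of $x,y$, so that $t\to z$. If $t$ is adjacent to $w$, then $t\to w$ and we are done. So let $t\perp w$. A common predecessor $s$ of $z,w$ satisfies $y\to s\to z$. Map $s$ to $t$ over $\{y,z\}$, and let $w'$ be the image of $w$. Then $t,z\to w'$ and $y\perp w'$. The vertices $w,w'\in N^+(z)$ are adjacent, and $w'\to w$ because $t\perp w$. Now $y\to t\to w'\to w$ is induced and $y\to z\to w$. This proves~\eqref{short}.

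Hence non-adjacent vertices are joined by a $2$-arc in some direction. Moreover:
\claim{\label{step}if $a\to t\to b\to b'$ and $a\perp b,b'$, there is a $2$-arc from $a$ to $b'$.}
Indeed, $b'\to t$ would give a fork, so either $t\to b'$ or \eqref{short} applies.

Suppose that $a,b,c$ are independent. We may assume $a\to t\to b\to t'\to c$. No vertex has three independent neighbours, so $a\perp t'$ and $t\perp c$. Applying \eqref{step} twice gives a $2$-arc $a\to u\to c$. Then $t$ and $u$ are adjacent, and $t\to u$ as $t\perp c$. So $u$ is adjacent to $b$ as well as to $a$ and $c$, a contradiction. Thus non-adjacent pairs are tied.

Now let $a\to a'$ and $b\perp a,a'$. If there is a $2$-arc $a\to t\to b$, then $a'\to t$. Otherwise there is a $2$-arc from $b$ to $a$, so \eqref{step} gives a $2$-arc $b\to t\to a'$, and then $t\to a$. In both cases $t\in S(a,a')$ joins $b$ to $a$. So all pairs are tied, and Lemma~\ref{crit} applies.
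\end{proof}

\subsection{Three impossible neighbourhoods}

\begin{lem}\label{three}
If $Q$ is not in $(\delta)$, then $P$ is not $S(3)$, $\PF(3)$ or $T^\wedge$.
\end{lem}

\begin{proof}
Suppose that $P$ is $S(3)$ or $\PF(3)$. By \eqref{groups}, both $A$ and $Q^-$ are partial orders. If $w\in N^+(y)$ precedes both ends of an edge in $A$, then $x\to y\to w$ lies in a copy of $Q^-$, so $w\in A$. Now $S(3)$, and hence $P$, contains a $3$-arc $v_3\to v_2\to v_1\to v_0$ with $v_3\to v_1$, $v_2\to v_0$ and $v_3\perp v_0$. By homogeneity we can place it in $N^+(y)$ with $v_1,v_0\in A$. Then $v_2\in A$ and $v_3\in A$, so $A$ contains an induced $2$-arc, a contradiction.

Suppose $P\cong T^\wedge$. Then $A\cong T$, and $Q^-$ is a tournament. So a vertex of $C$ has at most one successor in $A$. Since $P$ contains an induced $2$-arc, $C\ne\emptyset$. The map $c\mapsto c^\circ$ on $N^+(y)$ permutes the orbits $A,B,C$, and $A^\circ\ne A$. If $A^\circ=C$, every vertex of $T$ has at most one predecessor. If $A^\circ=B$, then $C^\circ=C$; each vertex of $A$ is a successor of $c$ or $c^\circ$, for any $c\in C$, and so $|A|\le2$.

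In both cases $T$ is $I_1$ or $C_3$. The third orbit $N^+(y)\setminus(A\cup A^\circ)$ is then a pair $\{c,c^\circ\}$. Some automorphism $g$ fixing $x,y$ swaps this pair. Then $g^3$ swaps it too, and fixes $A$ pointwise. But the vertices of $A$ distinguish $c$ and~$c^\circ$.
\end{proof}

\subsection{Disjoint unions of tournaments as $D^+$}

\begin{lem}\label{blocks}
If $P\cong I_n[T]$ and $Q\cong I_m[T']$ with $n\ge2$, then $D$ belongs to~{\rm(iii)}.
\end{lem}

\begin{proof}
Let $K(x,y)$ be the component of $N^+(y)$ containing the tournament $A$. Each of the orbits $B,C$ lies inside it or avoids it. Suppose that $B$ is non-empty and avoids it. If $b$ were the only vertex of $B$ in its component, a predecessor and a successor of $b$ in that component would lie in $C$. They would be conjugate by an automorphism fixing $b$, which is absurd. So $B$ contains an edge $b\to b'$. For the edge $y\to b$, the vertex $b'$ lies in the set $A$ and its neighbour $x$ lies in the set $B$. This contradicts edge-transitivity. Hence $B\subseteq K(x,y)$. The other components lie in $C$, so $K(x,y)=N^+(y)\cap N(x)$.

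Let $x\to x'$ be an edge in $N^-(y)$. Any $u\in A$ lies with $x'$ in the component of $y$ in $N^+(x)$. So $u$ is adjacent to $x'$, and $K(x,y)=K(x',y)$. Every component of $N^+(y)$ is some $K(x,y)$. Therefore $m\ge2$, and the dual argument applies as well. Thus $N(y)$ is a disjoint union of tournaments, that is:
\claim{\label{diamond}any two common neighbours of adjacent vertices are adjacent.}

We finish much as in~\cite{H3}. Suppose that $Z$ is a shortest induced cycle of length at least $4$. Let $u\to v$ be an edge of $Z$, and $w$ the other neighbour of $v$ on $Z$. Choose $a,b\in N^+(u)$ with $a\to v\to b$. By \eqref{diamond} and the minimality of $Z$, neither has a neighbour on $Z-\{u,v\}$. So some automorphism fixes $Z-v$ and maps $a$ to $b$. The image $v'$ of $v$ satisfies $b\to v'$, so $v'\ne v$. Both $v$ and $v'$ are adjacent to $u$ and $b$, and hence to each other. Their common neighbours $u,w$ now violate~\eqref{diamond}.

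So every cycle lies in a tournament. The maximal tournaments are isomorphic and homogeneous, and each vertex lies in $n$ of them.
\end{proof}

\subsection{Complete multipartite digraphs as $D^+$}

\begin{lem}\label{multi}
If $P$ and $Q$ are in $(\beta)$, then $D$ belongs to {\rm(i)} or~{\rm(ii)}.
\end{lem}

\begin{proof}
Since $P$ and $Q$ are complete multipartite,
\claim{\label{one}three vertices spanning exactly one edge have no common predecessor and no common successor.}
We first show that no part of $N^+(y)$ meets both $A$ and $C$. Otherwise, as these are orbits, every part meeting one of them meets both. Let $a\in A$ and $b\in C$ lie in a part $L$. By \eqref{one} for $\{x,a,b\}$, no common predecessor of $a,b$ lies in $B$. So the part $L'$ of such a predecessor in $N^+(y)$ contains some $a'\in A$ and $b'\in C$.

If $P\cong T[I_n]$, then $L'\Rightarrow L$, so $x,a',b'\to a$, contrary to~\eqref{one}. In the other cases $A\cong P^+$ has at least two parts, so $P$ has at least three. Also each vertex of $A$ has a predecessor in every other part of $A$. Hence, by \eqref{one}, no vertex of $C$ precedes a vertex of $A$. Take $c\in N^+(y)$ in a third part with $b'\to c\to a,b$. It lies in none of $A,B,C$, a contradiction.

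Next, siblings $a,b$ have the same neighbours. As $P$ contains both forks, siblings are the same as partners. So by duality it suffices to refute $u\to a$ with $u\perp b$. The forks in $P$ also show that $a,b$ have two adjacent common predecessors. Since $N^-(a)$ is complete multipartite, $u$ is adjacent to one of them, say $v$. Now $v\to u$ contradicts \eqref{one}, and $u\to v$ contradicts the statement just proved, for the edge $u\to v$.

Suppose that some siblings are joined by a $2$-arc. By (F3), all vertices at distance $2$ are then siblings and so have the same neighbours. Thus $D$ is complete multipartite. Adjacent vertices are trivially tied, and non-adjacent ones are tied through a common predecessor. So $D$ is homogeneous.

Otherwise siblings have the same successors and the same predecessors. Identifying them gives $D\cong H[I_n]$, where $H$ is connected and C-homogeneous, contains a transitive triangle, and has no fork. By Lemma~\ref{forkfree}, $H$ is homogeneous. By Theorem~\ref{cherlin} it is $S(3)$, some $T^\wedge$, or a tournament, and in the last case $H[I_n]$ is homogeneous.
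\end{proof}

\subsection{Generic digraphs as $D^+$}
In this subsection, $P$ is in $(\delta)$ or $P\cong Q\cong\PF$. Then $P$ contains both forks and the induced alternating path of length $3$. In particular, siblings are the same as partners.

\begin{lem}\label{sib}
Any two non-adjacent vertices are siblings.
\end{lem}

\begin{proof}
We first treat the ends of an induced $2$-arc. In $(\delta)$, such an arc embeds into $P$. So let $P\cong Q\cong\PF$, and suppose that induced $2$-arcs exist and their ends are not siblings. As in~\cite{H3}, we compare two paths of length~$3$.

As $Q$ is a partial order, $A$ is closed under taking predecessors in $N^+(y)$. Further, $A\Rightarrow B$, since non-adjacent $a\in A$ and $b\in B$ would be siblings joined by $b\to x\to a$. Take a vertex of $N^+(y)$ that is non-adjacent to some vertex of $A$ and to some vertex of $C$. It is not in $B$, so there are non-adjacent $a\in A$ and $c\in C$.

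In $N^+(y)\cong\PF$, choose $a'\perp a,c$ preceding some successor of $a$ in $A$. Then $a'\in A$. Choose also $u$ with $a,c\to u$ and $u\perp a'$. Then $u\notin A\cup B$, so $u\in C$. The paths
\[
x\to a\to u\leftarrow c\qquad\text{and}\qquad u\leftarrow a\leftarrow x\to a'
\]
are induced and dual to each other. The ends of the first are not siblings, while those of the second are. But our assumptions are self-dual, so some induced path of the second shape has ends that are not siblings. This contradicts C-homogeneity.

So vertices at distance $2$ are siblings and partners. Given a shortest path between vertices at distance $3$, we could replace its inner vertices in turn to make it alternating. It would then be dominated, which is absurd.
\end{proof}

\begin{lem}\label{triple}
If $a\to a'$ and $b\perp a,a'$, then $\{a,a',b\}$ is dominated.
\end{lem}

\begin{proof}
Suppose not, and let $w$ be a common predecessor of $a'$ and $b$. Then $w\not\to a$. Also $w\not\perp a$, as otherwise $a\,a'\,w\,b$ is an alternating path and hence dominated. So $a\to w$. Since $P$ contains both forks, there are two adjacent choices for $w$. With $a'$ they form a transitive triangle in $N^+(a)$. If $P$ is in $(\delta)$, the connected digraph $\{a,a',w,b\}$ therefore embeds into $P$ and is dominated, a contradiction.

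Let $P\cong Q\cong\PF$. Partition $N^+(a)$ into the set $U^+$ of successors of $b$, the set $U^-$ of predecessors of $b$, the set $U_0$ of those $v\perp b$ for which $\{a,v,b\}$ is dominated, and the rest $U_1$. We have $a'\in U_1$ and $w\in U^-$. Also $U_0\ne\emptyset$, by Lemma~\ref{sib} and since $P$ contains an edge with an isolated vertex. By C-homogeneity,
\claim{\label{det}whether a vertex of $U_0\cup U_1$ lies in $U_1$ is determined by its relation to any one vertex of $U^+$, and also by its relation to any one vertex of $U^-$.}
For $z\in U^+$ and $v\in U_1$ we have $z\to v$, since otherwise $\{a,v,b,z\}$ is a connected partial order and so dominated. Thus $U^+\Rightarrow U_1$.

As $Q$ contains both forks, $U^+$ contains an edge $z\to z'$. Choose $r\in N^+(a)$ with $z\to r$ and $r\perp z',a'$. Then $r\notin U^+\cup U_1$, and $r\notin U_0$ by \eqref{det}. So $r\in U^-$. Since $w\to a'$ and $r\perp a'$, \eqref{det} gives $U_0\Rightarrow U^-$. Now take $g\in U_0$ and a vertex of $N^+(a)$ adjacent to none of $z,a',r,g$. It lies in none of the four sets, a contradiction.
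\end{proof}

\begin{prop}\label{generic}
If $P$ is in $(\delta)$ or $P\cong Q\cong\PF$, then $D$ is homogeneous.
\end{prop}

\begin{proof}
Adjacent vertices are tied by Lemma~\ref{triple}. So let $a,a',b$ be independent. We must join $b$ to $a$ within $S(a,a')+a$.

If $P$ is generic $I_n$-free, we use an argument from~\cite{H3}. Let $u\to a,b$. The set $\{u,a,a'\}$ is dominated, by (F2) or Lemma~\ref{triple}. So it has $n-1$ independent common successors. These lie with $b$ in the $I_n$-free digraph $N^+(u)$, so one of them is adjacent to $b$, as required.

In the other cases, every finite subset of $P$ has a common non-neighbour in $P$. Suppose that $b$ cannot be joined to $a$, and let $w\to a,a'$. Then $w\perp b$, and
\claim{\label{dist}every vertex of $N^+(w)\cap N(b)$ distinguishes $a$ and $a'$.}
As $\{w,a,b\}$ is dominated, there is a common successor $z$ of $w,b$ with $z\perp a$. Likewise there is one, $z'$, with $z'\perp a'$. Choose $r\in N^+(w)$ with $r\perp a,a',z,z'$. By \eqref{dist}, $r\perp b$ and $z$ is adjacent to $a'$. So $r$ is conjugate to $a$ over the connected set $\{w,b,z,a'\}$. An automorphism showing this maps $z'$ to a vertex of $N^+(w)\cap N(b)$ adjacent to neither $a$ nor $a'$. This contradicts~\eqref{dist}.
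\end{proof}

\subsection{A first result}

\begin{thm}\label{first}
A countable connected C-homogeneous digraph with a transitive triangle belongs to {\rm(i)}, {\rm(ii)} or~{\rm(iii)}.
\end{thm}

\begin{proof}
By Proposition~\ref{generic} and duality, we may assume that neither $P$ nor $Q$ is in $(\delta)$. By \eqref{groups}, Lemma~\ref{three} and its dual, both are disjoint unions of tournaments, or both are in $(\beta)$, or both are $\PF$. These cases are covered, up to duality, by Lemmas~\ref{forkfree} and~\ref{blocks}, Lemma~\ref{multi}, and Proposition~\ref{generic}.
\end{proof}

\section{The case: $D$ contains no transitive triangle}\label{partII}

Now let $D$ be a countable connected C-homogeneous digraph in which all sets $N^+(x)$ and $N^-(x)$ are independent. If $d^+\le1$ or $d^-\le1$, then every cycle is directed and there is at most one, so $D$ is a tree or a directed cycle. We therefore assume $d^+,d^-\ge2$, and also that $D$ is not as in~\eqref{xi}. Note that $(N^+(x),N^-(x))$ is a homogeneous pair.

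A \emph{bypass} is a $3$-arc $x\to y\to z\to w$ with $x\to w$. It is necessarily an induced cycle. There is a bypass if and only if some siblings, or equivalently some partners, are joined by a $2$-arc.

\subsection{Digraphs with a bypass}

\begin{prop}\label{bypass}
If $D$ has a bypass, then it belongs to {\rm(i)} or~{\rm(xii)}.
\end{prop}

\begin{proof}
By (F3), any two vertices at distance $2$ are siblings and partners, and are joined by $2$-arcs in both directions. Fix an edge $x\to y$ and put
\[
W=N^-(x)\setminus N(y),\qquad X=N^+(x)-y,\qquad Y=N^+(y)\setminus N(x).
\]
Then $(W,Y)$ and $(X,Y)$ are homogeneous pairs. For $c\in Y$, the common neighbours of $x$ and $c$ give edges from $W$ to $c$, from $c$ to $W$, and from $c$ to $X$. As $W$ is an orbit of the stabilizer of $x,y$, this shows $|Y|\ge2$.

\emph{Case 1: some two vertices have distance $3$.} Here we follow~\cite{H3}. Replacing inner vertices, we can give a shortest path between them any orientation. So the ends of every induced path of length $3$ have distance $3$. Such a $3$-arc shows that $\perp$ occurs in $(W,Y)$, so this pair is generic with all three relations. Hence every finite connected $2$-partite subdigraph is mapped into $W\cup Y$ by some automorphism.

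Suppose that $D$ has an odd cycle, and take a shortest one. If it is a triangle $x\to y\to t\to x$, take adjacent $c\in Y$ and $b\in W$. Then $c\,b\,x\,t$ is an induced path whose ends have distance $2$. A $5$-cycle contains such a path too. A longer cycle contains an induced path of length $4$. This can be mapped into $W\cup Y$, so its ends have a common neighbour, giving a shorter odd cycle. Thus $D$ is $2$-partite. Every finite subdigraph lies in a connected one and so can be mapped into $W\cup Y$. Hence $D$ has the extension property that characterizes~(xii).

\emph{Case 2: $D$ has diameter $2$.} Let $a\perp a'$, let $w\to a,a'$, and let $b\perp a,a'$ with $b\neq w$. Then $b$ is adjacent to $w$, or $b$ and $w$ have a common successor, which is adjacent to neither $a$ nor $a'$. So non-adjacent vertices are tied.

We extend an isomorphism $\varphi$ with finite domain $F$ by induction on $|F|\ge2$. Choose $a\in F$, non-isolated in $F$ if possible, and assume that $\varphi$ fixes $F-a$. Lemma~\ref{crit} finishes the proof unless $a$ is adjacent to $\varphi(a)$. In that case $F$ is independent, and $D$ contains an edge $u\to u'$ and a vertex $c\perp u,u'$. By (F2) it is now enough to show that all finite independent sets are dominated.

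We claim that $(X,Y)$ is generic. Taking $x=u$ and $x\to y\to c$ shows that $\perp$ occurs in it. If the claim fails, Lemma~\ref{pair} shows that no edge goes from $X$ to $Y$. So from each vertex to each non-neighbour there is exactly one $2$-arc. Thus each $x'\in X$ has exactly one predecessor in $Y$, and by Lemma~\ref{pair} these edges form a perfect matching. Hence $x$ and $c$, and so any two non-adjacent vertices, have exactly one common successor. That of $y$ and $x'$ is not in $Y$, so it precedes $x$. But as $|Y|\ge2$, the edges of the pair $(N^+(x),N^-(x))$ are absent, form a perfect matching, or are generic. So $y$ and $x'$ have no or infinitely many common successors in $N^-(x)$, a contradiction.

By the claim, any vertex $a\notin N^+(s)+s$ has infinitely many non-neighbours in $N^+(s)$: use $Y$ if $a\to s$, and $X$ if $a\perp s$. Let $F$ be finite and independent, and inductively let $s$ dominate $F-a\neq\emptyset$. If $s\not\to a$, choose $a'\in N^+(s)\setminus F$ with $a'\perp a$. These two vertices are tied and hence conjugate over $F-a$. So $F$ is dominated.
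\end{proof}

From now on $D$ has no bypass. We record two reflection arguments from~\cite{H3}.

\begin{lem}\label{reflect}
Let $v_0\dots v_j$ be an alternating path which, with an edge between its ends, forms an induced non-alternating cycle. Then $j$ is odd and $D$ contains a directed $4$-cycle.
\end{lem}

\begin{proof}
If $j$ is even, we may assume $v_0\to v_1,v_j$ and $v_j\to v_{j-1}$. The map $v_i\mapsto v_{j-i}$ ($i<j$) extends to an automorphism. The image $v'$ of $v_j$ gives a bypass $v_0\to v_j\to v'\to v_1$. If $j$ is odd, we may assume $v_j\to v_0\to v_1$. Reversing the path $v_1\dots v_j$ maps $v_0$ to a vertex $v'$ with $v_1\to v'\to v_j$.
\end{proof}

\subsection{Siblings are partners}
In this subsection siblings are partners. As there is no bypass, a common neighbour of two siblings has the same relation to both.

\begin{lem}\label{equiv}
Being equal or siblings is an equivalence relation.
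\end{lem}

\begin{proof}
Suppose that $b$ has two siblings $a\ne c$ that are not siblings of each other. Join $a$ to $b$, and $b$ to $c$, through common predecessors or through common successors. The resulting alternating paths are induced; for $a\perp c$ use Lemma~\ref{reflect}. So no induced alternating path of length $4$ has siblings as its ends.

Now let $a,b,c$ be any three successors of a vertex $s$, and let $x$ be adjacent to $a$ and $b$. If $x\perp c$, swapping $a$ and $c$ over $\{s,b\}$ gives an induced alternating path $axbx'c$, which is impossible. So a vertex adjacent to two vertices of $N^+(s)$ has the same relation to all of them, and dually. Hence $N^+(s)=N^-(t)$ whenever these sets share two vertices. Call these sets \emph{lines}. Each line is both an out- and an in-neighbourhood, and two lines share at most one vertex.

By our supposition, a vertex $b$ lies on at least two lines. The stabilizer of $b$ is $2$-transitive on $N^-(b)$ and on $N^+(b)$. So each of these sets is in bijection with the set of lines through $b$. This matches $x\in N^-(b)$ with the $z\in N^+(b)$ for which $N^+(x)=N^-(z)$. The matching is invariant, so it consists of all adjacent pairs or of all non-adjacent pairs between the two sets.

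In the first case each edge lies on one triangle only. But $z\to x$ forms a triangle with every vertex of $N^+(x)$, a contradiction. In the second case the lines $N^+(z)$ and $N^-(b)$ differ and share $N^-(b)-x$. So $d^-=d^+=2$, and $D$ is as in~\eqref{xi}, which we excluded.
\end{proof}

\begin{prop}\label{levels}
If siblings are partners and there is no bypass, then $D$ belongs to {\rm(viii)}, {\rm(ix)} or~{\rm(x)}.
\end{prop}

\begin{proof}
Any two vertices of a class have a common successor and a common predecessor. So the successors of a class form a single class, and dually. Thus the classes are the levels $V_i$ of an $m$-levelled digraph, where $m\ge3$ as there is no bypass. By Lemma~\ref{bip}, $V_i\cup V_{i+1}$ is complete bipartite, $CP_k$ with $k\ge3$, or generic. The first case gives $C_m[I_k]$.

In the second case, let $\sigma(x)$ be the non-neighbour of $x$ in the next level. If $m\ge4$, there are induced $2$-arcs $x\to y\to z$ both with and without $z=\sigma^2(x)$. So $m=3$. The stabilizer of $x$ fixes $\sigma^3(x)$ and is transitive on the siblings of $x$. Hence $\sigma^3(x)=x$ and $D\cong Y_k$.

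It remains to treat the generic case. We show that any $a\ne a'$ in $V_0$ are tied. Each other vertex of $V_0$ has a common successor with them, and each vertex of $V_{\pm1}$ has a neighbour in $V_0-\{a,a'\}$. This suffices for $m=3$. For $m\ge4$ it is enough, by duality, to find a predecessor in $S(a,a')$ for each $z\in V_2$.

Suppose that all predecessors of $z$ distinguish $a$ and $a'$. Take two of them, $y$ and $y_1$, where say $a\to y\perp a'$. Let $y'$ be a common successor of $a,a'$; then $y'\perp z$. Choose $a''\in V_0-a$ with $a''\to y'$ and $a''\perp y$ such that $y_1$ does not distinguish $a$ and $a''$. Then $a'$ and $a''$ are conjugate over $\{y',a,y,z\}$, so all predecessors of $z$ distinguish $a$ and $a''$, a contradiction.

By Lemma~\ref{crit}, all level-preserving isomorphisms between finite subdigraphs extend. So $D$ is determined by its finite levelled subdigraphs. If $m\ge4$, then $V_{i-1}\cup V_{i+1}$ is independent, and a vertex of $V_i$ has infinitely many neighbours and non-neighbours in both levels. Hence every adjacency pattern on a finite subset of $V_{i-1}\cup V_{i+1}$ is realized in $V_i$, and $D\cong\RF_m$.

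Let $m=3$. We are dealing with a homogeneous tripartite graph. These were classified in~\cite{JST}, but a direct argument is short. A \emph{type} is one of the eight adjacency patterns of a triple with one vertex in each level.

\emph{At most one type is omitted.} Suppose that two omitted types differ, say, between $V_1$ and $V_2$. Take $v\neq v'$ in $V_0$. Choose $b\in V_1$ and $c\in V_2$ whose relations to $v$ are those of the first type, and to $v'$ those of the second. Then $(v,b,c)$ or $(v',b,c)$ has an omitted type. So at most one type is omitted. It is invariant under shifting the levels, and therefore has $0$ or $3$ edges.

\emph{Given $(a,b,c)\in V_0\times V_1\times V_2$, infinitely many vertices of $V_0$ have the same relations to $b,c$ as $a$.} Otherwise apply Lemma~\ref{pair} to the infinite subsets of $V_0$ and $V_1$ that are related to $c$ as $a$ and $b$ are. It shows that $a$ is the only such vertex, so the stabilizer of $b,c$ fixes $a$. Hence $N(a)\cap V_2$ agrees, except possibly at $c$, with one of $\emptyset$, $V_2$, $N(b)\cap V_2$ and $V_2\setminus N(b)$. For any $a'\neq a$ conjugate to $a$ over $b$, at most two vertices of $V_2$ then distinguish $a$ and $a'$. This contradicts genericity.

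\emph{Every finite $3$-levelled digraph $F$ without the omitted type embeds into $D$.} We use induction on the number of vertices outside level $0$. If levels $1$ and $2$ each have at most one vertex, use the previous paragraph. Otherwise let $b\ne b'$ lie in level $1$, say. Add to level $0$ a vertex $t$ distinguishing them, adjacent to all or none of level $2$ so as to avoid the omitted type. By induction $F+t-b$ and $F+t-b'$ embed, and we may take the embeddings to agree on their common domain. The images of $b$ and $b'$ differ because of $t$, so $F$ embeds.

Thus $D$ is $\RF_3$, $\RF_3^0$ or $\RF_3^3$.
\end{proof}

\subsection{Siblings are not partners: digraphs with triangles}
For the rest of the proof, siblings are not partners. So no two $2$-arcs have the same first and last vertex. Hence every $4$-cycle is alternating or directed, and every edge lies on at most one triangle.

\begin{lem}\label{grand}
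Let $x\to y,y'$ with $y\neq y'$, and put $Y=N^+(y)\setminus N(x)$ and $Y'=N^+(y')\setminus N(x)$. For all $z\in Y$ and $z'\in Y'$, the sequence $z\,y\,x\,y'\,z'$ is an induced path. In particular, all pairs in $Y\times Y'$ are conjugate.
\end{lem}

\begin{proof}
An edge between $z$ and $y'$, or between $z'$ and $y$, would give a forbidden $4$-cycle. So $Y\cap Y'=\emptyset$. Suppose $z\to z'$. Swapping $y$ and $y'$ over $x$ gives an edge from $Y'$ to $Y$. As $Y'$ is an orbit of the stabilizer of $x,y,y'$, there is an edge $z'\to z_1\in Y$. Then $y\to z\to z'\to z_1$ is a bypass. The case $z'\to z$ is symmetric.
\end{proof}

\begin{prop}\label{triangles}
If siblings are not partners and $D$ has a triangle, then $D$ belongs to~{\rm(iii)}.
\end{prop}

\begin{proof}
Each edge lies on exactly one triangle. So each vertex lies on $d=d^+=d^-$ triangles, and $d\ge3$ as we excluded~\eqref{xi}. If all induced cycles are triangles, then $D\cong X_d(C_3)$. Otherwise let $Z=v_0\dots v_{n-1}$ be a shortest induced cycle with $n\ge4$, numbered so that $v_0\to v_1$. Let $t$ complete this edge to a triangle.

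Suppose $n\ge5$. By minimality, and as no edge lies on two triangles, no vertex outside $Z$ has two non-adjacent neighbours on $Z$. So $v_0$ is the only common neighbour of $v_1$ and $v_{n-1}$, and the pointwise stabilizer of $Z-v_0$ fixes $v_0$ and $t$. Take the successor of $v_1$ in a triangle containing neither $v_0$ nor $v_2$. Like $t$, it has only the neighbour $v_1$ on $Z-v_0$. So it is conjugate to $t$ over $Z-v_0$, a contradiction.

Hence $n=4$, and $t\perp v_2,v_3$. Every triangle $v_1\to c\to c'\to v_1$ contains a neighbour of $v_3$. Indeed, if it avoids $v_2$ and $c\perp v_3$, then $c$ is conjugate to $t$ over $\{v_1,v_2,v_3\}$, and so $c'$ is adjacent to $v_3$. Thus $v_1,v_3$ have at least three common neighbours, and at most two of these are middle vertices of $2$-arcs between them. Since $4$-cycles are alternating or directed and $v_0\to v_1$, all are common predecessors. So $N^-(v_1)\subseteq N^-(v_3)$. By (F3), siblings have the same predecessors, and it follows that partners have the same successors.

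In the notation of Lemma~\ref{grand}, let $x'\ne x$ be another common predecessor of $y,y'$. The triangles on $x'\to y$ and $x'\to y'$ give partners $z\in Y$ and $z'\in Y'$. By the lemma, all vertices of $Y'$ are partners of $z$ and so have the same successors. But they are siblings, and $|Y'|=d-1\ge2$. This is a contradiction.
\end{proof}

\subsection{Siblings are not partners: digraphs without triangles}
Assume in addition that $D$ has no triangle. The next lemma, together with its dual, drives the rest of the proof.

\begin{lem}\label{children}
If $y,y'$ are siblings, $y\to z$ and $y'\to z'$, then $z$ and $z'$ are distinct and are neither siblings nor partners.
\end{lem}

\begin{proof}
By Lemma~\ref{grand}, $z\ne z'$ and all such quadruples are conjugate. Suppose that $z,z'$ are always siblings. Fix $z'$, and for each $z\in N^+(y)$ choose $r_z\to z,z'$. The path $y\to z\leftarrow r_z\to z'\leftarrow y'$ is induced, and each $r_z$ is a partner of $y$. Let $r$ be one of the vertices $r_z$. If $r\not\to z$ for some $z\in N^+(y)$, then $r$ is conjugate to $y'$ over $\{y,z,r_z,z'\}$, and so is a sibling of its partner $y$. Hence $N^+(y)+z'\subseteq N^+(r)$. This is impossible, as an automorphism swaps the partners $y$ and~$r$.

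Suppose that $z,z'$ are always partners. Let $z''\ne z'$ be another successor of $y'$. Choose common successors $r'$ of $z,z'$ and $r''$ of $z,z''$. These are successors of the siblings $z',z''$, so they are distinct and not siblings. But both are successors of~$z$.
\end{proof}

There is no directed $4$-cycle $x\to y\to z\to w\to x$. For if $y'\ne y$ is a successor of $x$, then $w\to x\to y'$ would also lie on one, through some $z'$, and $z,z'$ would be equal or partners. So all $4$-cycles are alternating.

The edges that lie on an alternating walk with a given edge form a \emph{reachability digraph}~\cite{CPW}. All of these are isomorphic, say to $\Delta$.

\begin{lem}\label{reach}
The reachability digraphs are induced bipartite subdigraphs, and $\Delta$ is one of the digraphs in Lemma~\ref{bip}.
\end{lem}

\begin{proof}
Suppose that some alternating walk has adjacent ends and forms a non-alternating closed walk with the edge between them. A shortest such walk has no repeated vertex and no chord, since either would yield a shorter one. This contradicts Lemma~\ref{reflect}. The first assertion follows. An automorphism that maps a source of a reachability digraph to another, or a sink to another, preserves that digraph. So Lemma~\ref{bip} applies.
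\end{proof}

A cycle is \emph{isometric} if its distances are those of $D$. A cycle that is not isometric is split into two shorter ones by a shortcut. So every cycle is a sum of isometric cycles modulo~$2$. A \emph{transit} vertex of a cycle has one incoming and one outgoing edge on it. These vertices cut a non-alternating cycle into alternating \emph{segments}, at least two by Lemma~\ref{reach}.

\begin{lem}\label{segments}
Let $Z$ be an isometric non-alternating cycle. Then either $\Delta\cong K_{2,2}$ and all segments of $Z$ have length $2$, or $\Delta\cong CP_k$ with $k\ge3$ and all have length~$3$.
\end{lem}

\begin{proof}
We have $|Z|\ge5$. Let $p,u,v,w,q,r$ be consecutive on $Z$, in either direction. An \emph{alternative} to $w$ is a vertex $w'\ne w$ with the same relation to $v$; there is at least one. Call it \emph{free} if $w'\ne u$ and $w'\perp p$. Since $4$-cycles are alternating:
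\begin{enumerate}[(a)]
\item if $w'=u$, then $v$ is not a transit vertex; if $w'\ne u$ is adjacent to $p$, then neither $u$ nor $v$ is.
\end{enumerate}
As $Z$ is isometric and there is no triangle, $v$ is the only neighbour of a free $w'$ on the path $Z-\{w,q\}$. So some automorphism fixes this path and maps $w$ to $w'$, and $q$ to some $q'$. Lemma~\ref{children} and its dual, applied to the pairs $w,w'$ and $q,q'$, show:
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item if some alternative is free, then $w$ is not a transit vertex;
\item if $w'$ is free and $q$ is a transit vertex, then $q'=q$.
\end{enumerate}
If $v$ is a transit vertex, all alternatives are free by (a). So by (b) all segments have length at least~$2$.

Suppose that there is a segment of length $2$, by duality $v_0\to v_1\leftarrow v_2$. Then (c) with $v=v_0$ and $w=v_1$ gives $N^+(v_0)\subseteq N^+(v_2)$. So partners have the same successors, $\Delta$ is complete bipartite, and all segments have length $2$. Now (a) and (b) with $v=v_1$ and $w=v_2$ give $N^-(v_1)=\{v_0,v_2\}$. Thus $d^-=2$. The next segment has the dual shape and gives $d^+=2$.

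Otherwise all segments have length at least $3$. By duality consider one that starts with $v_0\to v_1\leftarrow v_2\to v_3$. By (b) with $v=v_1$ and $w=v_0$, the vertex $v_0$ is the only predecessor of $v_1$ that does not precede $v_3$. So $\Delta$ is neither complete nor generic. Taking $v=v_0$ and $w=v_1$, we find that a second successor of $v_0$ has a common predecessor with $v_3$. So $\Delta$ contains a cycle of length at most $6$. By Lemma~\ref{reach}, $\Delta\cong CP_k$ with $k\ge3$, the hexagon being $CP_3$. Vertices on the same side of $CP_k$ have distance $2$. If a segment had a subpath of length $4$, its ends would thus have distance $2$ in $D$ but at least $3$ on~$Z$.
\end{proof}

\begin{prop}\label{thin}
If siblings are not partners and $D$ has no triangle, then $D$ belongs to one of {\rm(iv)--(vii)}.
\end{prop}

\begin{proof}
Suppose first that all isometric cycles are alternating. Then every vertex has even out-degree on every cycle, so all cycles are alternating, and each lies in one reachability digraph. Hence $D\cong DL(\Delta)$, which is a tree if $\Delta$ is one.

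Otherwise Lemma~\ref{segments} applies to some cycle $Z$. In each of its two cases we define a connected multigraph $\TF$, and a map $\theta$ that sends vertices of $D$ to nodes of $\TF$, and edges to walks between the corresponding nodes.

Let $\Delta\cong CP_k$. For a vertex $w$, consider the reachability digraph in which $w$ is a source. Let $[w]$ be its set of sources, and $\sigma(w)$ its only sink not adjacent to $w$. Then $\sigma$ is a permutation, and $w\to\sigma(u)$ exactly if $u\in[w]-w$. Each segment joins some $w$ to $\sigma(w)$. So the transit vertices of $Z$ form an orbit of $\sigma$, and all orbits have the same finite size $m\ge2$. The nodes of $\TF$ are the orbits and the sets $[w]$. Each vertex $w$ of $D$ is an edge of $\TF$, joining its orbit to $[w]$. Let $\theta$ send $w$ to its orbit, and the edge $w\to\sigma(u)$ to the walk with edges $w,u$.

Let $\Delta\cong K_{2,2}$. Each vertex has one sibling and one partner, and these differ. The two matchings split the vertex set into \emph{polygons}. The transit vertices of $Z$ form a polygon, so all polygons have the same finite length $2m\ge4$. The nodes of $\TF$ are the polygons. Each reachability digraph is an edge of $\TF$, from the polygon of its two sources to that of its two sinks. Let $\theta$ send each vertex to its polygon and each edge to its reachability digraph.

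In both cases, count edges of $\TF$ modulo $2$. Then $\theta$ sends alternating cycles to zero. It also sends to zero every induced alternating path of length $3$ in the first case, and of length $2$ in the second. By Lemma~\ref{segments}, it sends all isometric cycles to zero, and hence all closed walks.

On the other hand, any two vertices with the same image are joined by a succession of the paths just mentioned. So every cycle of $\TF$ is, modulo $2$, the image of a closed walk of $D$. Thus $\TF$ is a tree. Comparing with the definitions, we obtain $D\cong M(k,m)$ in the first case and $D\cong M'(2m)$ in the second.
\end{proof}

\subsection{A second result}
The cases set aside at the start of this section and Propositions~\ref{bypass}, \ref{levels}, \ref{triangles} and~\ref{thin} give the following.

\begin{thm}\label{second}
A countable connected C-homogeneous digraph without transitive triangles belongs to {\rm(i)} or to one of {\rm(iii)--(xii)}.\qed
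\end{thm}

Theorems~\ref{first} and~\ref{second}, with Section~\ref{if}, prove Theorem~\ref{thm}.

\end{document}
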